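# Exact Hausdorff measure and Minkowski content of the slow points of fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact Hausdorff measure function of the set of times $t$ at which a fractional Brownian motion of index $H\in(0,1)$ satisfies $|B_{t+h}-B_t|\le ch^H$ for all $h\in[0,1]$. It is $r^{1-\lambda}(\log\log 1/r)^{\lambda}$, where $\lambda<1$ is the boundary crossing exponent. We prove that the Minkowski content of this set exists and is a deterministic multiple of the Hausdorff measure, and we obtain its upper large deviations. The larger set defined by a limsup has no exact measure function. All the results also hold for two-sided slow points, and they appear to be new even for Brownian motion.

*AMS 2020 subject classifications.* 60G17, 60G22, 28A78, 60F10.

## 1. Introduction

### 1.1. Setting and purpose

Let $(B_t)_{t\in\mathbb R}$ be a fractional Brownian motion of index $H\in(0,1)$: a continuous centred Gaussian process with $B_0=0$ and $\mathbb E|B_t-B_s|^2=|t-s|^{2H}$. At a fixed time $t$, the ratio $|B_{t+h}-B_t|/h^H$ is almost surely unbounded as $h\downarrow0$. The exceptional times at which it stays bounded are the *slow points* of Kahane [10]. For $c>0$, consider
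$$S=\{t:\ |B_{t+h}-B_t|\le ch^H\ \text{ for all }h\in[0,1]\}.$$
The size of $S$ is governed by the survival probability
$$\mathbb P\big[|B_h|\le ch^H\text{ for all }h\in[\varepsilon,1]\big]=\varepsilon^{\lambda+o(1)}.$$
When $\lambda<1$, the slow points of level $c$ have Hausdorff dimension $1-\lambda$. This is due to Perkins [16] for $H=1/2$, and to Khoshnevisan and Lee [11] for all $H$. These results leave open whether some Hausdorff measure gives $S$ a nonzero, locally finite mass.

We answer this question for every $H$. The measure function is
$$\varphi(r)=r^{1-\lambda}\big(\log\log(1/r)\big)^{\lambda},$$
and the resulting measure is, up to a constant, the Minkowski content of $S$.

The correction has a simple origin. Confining $B$ to a strip of width $k^{-H}$ for a unit of time costs $e^{-Ck}$ and multiplies the mass of $S$ by $k^\lambda$. Among $n$ scales, this happens with $k$ of order $\log n$.

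The answer is sensitive to the definition of the set. If one only asks that $\limsup_{h\downarrow0}|B_{t+h}-B_t|/h^H\le c$, the dimension is the same, but there is no exact measure function (Corollary 1).

### 1.2. Organization

Section 2 contains the notation and the statements. Theorem 1, on survival probabilities, is proved in Section 3, together with a mixing estimate for the conditioned process. The main result, Theorem 2, is proved in Section 4, and Corollary 1 in Section 5.

## 2. Main results

### 2.1. Framework and notation

Fix $H\in(0,1)$ and $c>0$. Let $\Sigma=\{1\}$ (one-sided case) or $\Sigma=\{-1,1\}$ (two-sided case), and put
$$\Sigma[r,R]=\{h\ne0:\ \operatorname{sign}h\in\Sigma,\ r\le|h|\le R\}.$$
For a piecewise continuous function $b$ on $(0,\infty)$, define the event
$$A_t(r,R;b)=\big\{|B_{t+h}-B_t|\le b(|h|)|h|^H\ \text{ for all }h\in\Sigma[r,R]\big\}.$$
We omit $b$ when $b\equiv c$, and $t$ when $t=0$. We set $p(\varepsilon)=\mathbb P[A(\varepsilon,1)]$, so that $\mathbb P[A_t(r,R)]=p(r/R)$.

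The sets of slow points are
$$S(R)=\{t:A_t(0,R)\text{ occurs}\},\qquad S=S(1),\qquad S_*=\bigcup_{R>0}S(R),$$
$$S^*=\Big\{t:\ \limsup_{h\to0,\ \operatorname{sign}h\in\Sigma}|B_{t+h}-B_t|/|h|^H\le c\Big\}.$$
The set $S(R)$ is closed and stationary, and has the law of the dilate $RS$.

A *gauge* is a continuous nondecreasing function $g$ that vanishes only at $0$, and $\mathcal H^g$ is the associated Hausdorff measure. Lebesgue measure is written $|\cdot|$. The letter $C$ denotes positive constants that depend only on $H,c,\Sigma$.

**Running example.** Let $H=1/2$. Then $e^{-s/2}B_{e^s}$ is an Ornstein–Uhlenbeck process. In the one-sided case, $\lambda$ is the principal Dirichlet eigenvalue $\lambda_0(c)$ of $-\frac12(f''-xf')$ on $(-c,c)$. The eigenfunction $1-x^2$ shows that $\lambda_0(1)=1$. In the two-sided case, $\lambda=2\lambda_0(c)$.

### 2.2. Statements

#### 2.2.1. Survival probabilities

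**Theorem 1.** *There exist $\lambda=\lambda(c)$ and $\kappa$ in $(0,\infty)$ such that the following holds.*

**1.** *As $\varepsilon\to0$, $p(\varepsilon)\sim\kappa\varepsilon^\lambda$. The function $c\mapsto\lambda(c)$ is continuous and strictly decreasing, and tends to $0$ at infinity.*

**2.** *Let $t_1<\dots<t_k$, $d_1=1$, and $d_i=(t_i-t_{i-1})\wedge1$ for $i\ge2$. For all $\varepsilon\in(0,1)$,*
$$\mathbb P\Big[\bigcap_{i=1}^kA_{t_i}(\varepsilon,d_i)\Big]\le C^k\prod_{i=1}^k(\varepsilon/d_i)^\lambda.\tag{2.1}$$

For $H=1/2$, Item 1 is classical [4] and reflects the spectral gap of the killed Ornstein–Uhlenbeck semigroup. For $H\neq1/2$ the process is not Markov, and Proposition 1 below takes the place of the spectral gap.

#### 2.2.2. Related literature on slow points

For Brownian motion, the critical value $c=1$ was found by Davis [6] and by Greenwood and Perkins [9], and the dimension by Perkins [16]. The critical case is studied in [7], and the path at a slow point in [2].

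For fractional Brownian motion, Esser and Loosveldt [8] proved with wavelets that slow points exist. Khoshnevisan and Lee [11] proved that $\dim S^*=1-\lambda$ in the one-sided case. They start from the estimate $p(\varepsilon)=\varepsilon^{\lambda+o(1)}$ and the above properties of $\lambda(c)$, which they had established earlier. Li, Tong and Wang [14] extended this dimension formula to generalized fractional Brownian motion. We know of no earlier determination of the exact gauge or of the Minkowski content, for any $H$.

Several of our methods have precedents.

- Localization of the noise and the Gaussian correlation inequality are used for slow points in [11].
- The cuts of Section 3.3 are modelled on the renewal points of Ornstein–Zernike theory [5].
- The construction of a content from two-point estimates follows Lawler and Rezaei [13].
- The covering by good and bad intervals follows the scheme of [21, 20].
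- The passage from moments to tails is the one used by König and Mörters [12].

#### 2.2.3. Hausdorff measure and Minkowski content

Assume $\lambda<1$, which holds exactly when $c$ exceeds a critical value. Put $\alpha=1-\lambda$, let $\varphi(r)=r^\alpha(\log\log(1/r))^\lambda$ for small $r$, and define
$$\mu_\varepsilon(dt)=\varepsilon^{-\lambda}\mathbf 1_{A_t(\varepsilon,1)}\,dt.$$

**Theorem 2.** *Assume $\lambda<1$. There is a random non-atomic Radon measure $\mu$, carried by $S$, such that $\mu_\varepsilon(I)\to\mu(I)$ in every $L^k$, $k<\infty$, for every compact interval $I$. In particular, $\mathbb E\mu(I)=\kappa|I|$. Moreover, there are deterministic constants $\kappa_1,\kappa_2,\kappa_3\in(0,\infty)$ such that:*

**A.** *Almost surely, $\mathcal H^\varphi(S\cap F)=\kappa_1\,\mu(F)$ for all Borel sets $F\subset\mathbb R$.*

**B.** *For every compact interval $I$, as $\varepsilon\to0$,*
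$$\varepsilon^{-\lambda}\big|\{t\in I:\operatorname{dist}(t,S)\le\varepsilon\}\big|\longrightarrow\kappa_2\,\mu(I)\quad\text{in }L^1.$$

**C.** *As $x\to\infty$, $\ x^{-1/\lambda}\log\mathbb P\big[\mu([0,1])>x\big]\to-\kappa_3$.*

We do not compute these constants, and we do not treat the critical case $\lambda=1$.

**Corollary 1.** *Assume $\lambda<1$, and let $I$ be a nonempty open interval.*

**1.** *Almost surely, $S_*\cap I$ has positive and $\sigma$-finite $\mathcal H^\varphi$-measure.*

**2.** *Let $g$ be a gauge. If $\limsup_{r\to0}\log g(r)/\log r>\alpha$, then $\mathcal H^g(S^*)=0$ almost surely. Otherwise, almost surely, $S^*\cap I$ is not $\sigma$-finite for $\mathcal H^g$.*

**Running example.** For Brownian motion and any $c>1$, the exact gauge of the one-sided slow points is $r^{1-\lambda_0(c)}(\log\log(1/r))^{\lambda_0(c)}$. For two-sided slow points, $\lambda_0(c)$ is replaced by $2\lambda_0(c)$, provided $\lambda_0(c)<1/2$.

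## 3. Proof of Theorem 1

### 3.1. White noise and Gaussian inequalities

Let $W$ be a white noise on $\mathbb H=\mathbb R\times(0,\infty)$. Fix a nonzero $\psi\in C_c^\infty((-1,1))$ and set
$$\psi_u(x,y)=y^{H-1}\big[\psi((u-x)/y)-\psi(-x/y)\big].$$
By a change of variables, $\|\psi_u-\psi_v\|_2$ is a finite positive multiple of $|u-v|^H$. After normalizing $\psi$, we may therefore take $B_u=W(\psi_u)$.

For a Borel set $D\subset\mathbb H$, let $\mathcal F(D)$ be the $\sigma$-field of the noise in $D$. Let $B^D$ be the continuous version of $u\mapsto W(\psi_u\mathbf 1_D)$.

The map $(x,y)\mapsto(t+\varepsilon x,\varepsilon y)$ transforms $W$ into a white noise $W^{t,\varepsilon}$ whose fractional Brownian motion is $\varepsilon^{-H}(B_{t+\varepsilon\,\cdot}-B_t)$. Statements centred at $0$ thus transfer to any centre and any scale.

We call *seminorm* a variable $N=\sup_{w\in\mathcal G}|W(w)|$ with $\mathcal G\subset L^2(\mathbb H)$ countable. We call *convex event* an event of the form $\{N\le1\}$. Countable intersections of convex events are convex, and so are the events $A_t(r,R;b)$ with $b>0$.

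We use the following known facts. The first four pass from finite dimensions to our setting by approximating countable suprema by finite ones.

**(G1)** (Royen [19].) For convex events, $\mathbb P[K\cap K']\ge\mathbb P[K]\,\mathbb P[K']$. In particular, conditioning on a convex event makes every seminorm stochastically smaller.

**(G2)** (Prékopa [17].) For $K$ convex, $x\mapsto\mathbb P[K\cap\{N\le x\}]$ is log-concave.

**(G3)** (Brascamp–Lieb [3].) Under a standard Gaussian measure conditioned on a convex set, a $1$-Lipschitz function has variance at most $1$. We use it in the following form. Let $N_1,\dots,N_m$ be seminorms such that
$$\sum_j\sup_{w\in\mathcal G_j}\langle w,v\rangle^2\le\Lambda\|v\|_2^2\quad\text{for all }v\in L^2(\mathbb H).$$
Then $\operatorname{Var}(\Phi(N_1,\dots,N_m)\mid K)\le\Lambda$ for $K$ convex and $\Phi$ bounded and $1$-Lipschitz.

**(G4)** (Anderson [1].) Translating a symmetric convex set does not increase its centred Gaussian measure.

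**(G5)** A continuous centred Gaussian process on a compact set has sup-norm at most $x$ with positive probability, for every $x>0$. Moreover, $\mathbb P[\sup_{[0,1]}|B|\le x]\ge\exp(-Cx^{-1/H})$ for $x\le1$ (Monrad–Rootzén [15]).

By (G2), the slope of $\log\mathbb P[K\cap\{N\le\cdot\}]$ on $[1,1+x]$ is at most its slope on $[1/2,1]$. Bounding the latter by (G1) gives
$$\mathbb P[K\cap\{N\le1+x\}]\le\mathbb P[N\le1/2]^{-2x}\;\mathbb P[K\cap\{N\le1\}],\qquad x\ge0.\tag{3.1}$$

### 3.2. Changing the boundary, the centre and the noise

For a function $f$ on $(0,\infty)$, put $\|f\|_*=\sum_{j\in\mathbb Z}\sup_{[e^j,e^{j+1}]}|f|$.

**Lemma 1.** *Let $0<r<R$, assume $c/2\le b\le b'$ on $[r,R]$, and put $\Delta=\|(b'-b)\mathbf 1_{[r,R]}\|_*$. For every convex event $K$,*
$$\mathbb P[K\cap A_t(r,R;b')]\le e^{C\Delta}\,\mathbb P[K\cap A_t(r,R;b)].$$
*In particular, given $K\cap A_t(r,R;b')$, the event $A_t(r,R;b)$ fails with probability at most $C\Delta$.*

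*Proof.* Let $N_j$ be the supremum of $|B_{t+h}-B_t|/(b(|h|)|h|^H)$ over $h\in\Sigma[r,R]$ with $e^j\le|h|\le e^{j+1}$. By scaling and (G5), $\mathbb P[N_j\le1/2]\ge1/C$. On $A_t(r,R;b')$ we have $N_j\le1+x_j$, where the $x_j\ge0$ are deterministic and $\sum_jx_j\le2\Delta/c$. Apply (3.1) to each $N_j$ in turn. ∎

Put $\gamma_\rho(h)=2c(\rho/h)^H$. Note that $\|\gamma_\rho\mathbf 1_{[M\rho,\infty)}\|_*\le CM^{-H}$.

**Lemma 2.** *Let $b\in[0,c]$ be constant, $|s-t|\le\rho<r$, and suppose that $|B_s-B_t|\le c\rho^H$. Then*
$$A_t(r-\rho,R+\rho;b-\gamma_\rho)\Rightarrow A_s(r,R;b),\qquad A_s(r-\rho,R+\rho;b)\Rightarrow A_t(r,R;b+\gamma_\rho).$$

*Proof.* Suppose $s+h=t+h'$ and one of $|h|,|h'|$ exceeds $\rho$. Then $h$ and $h'$ have the same sign, and $\big||h|^H-|h'|^H\big|\le\rho^H$. The triangle inequality gives both implications. ∎

Let $D_t(\rho)=[t-\rho,t+\rho]\times(0,\rho]$ and $D(\rho)=D_0(\rho)$. We split $B$ into an inner part $U^\rho=B^{D(\rho)}$ and an outer part $V^\rho=B-U^\rho$. Put
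$$\eta=\tfrac12\min(H,1-H),\qquad\omega_\rho(h)=\min(|h|/\rho,\ \rho/|h|)^\eta.$$

Direct integration gives $\|\psi_u\mathbf 1_{D(\rho)}\|_2\le C\rho^H$. If $|u|,|v|\le\rho/2$, then $\psi_u-\psi_v$ vanishes on $D(\rho)^c\cap\{y\le\rho/2\}$, and hence
$$\|(\psi_u-\psi_v)\mathbf 1_{D(\rho)^c}\|_2\le C|u-v|\rho^{H-1}.$$
These bounds, scaling and Kolmogorov's continuity criterion yield
$$\|\psi_h\mathbf 1_{D(e\rho)\setminus D(\rho)}\|_2\le C|h|^H\omega_\rho(h)^2,\tag{3.2}$$
$$U^\rho\text{ is constant on }\{|u|\ge2\rho\},\qquad\mathbb E\sup_{\mathbb R}|U^\rho|\le C\rho^H,\tag{3.3}$$
$$\mathbb E\sup_{|u|,|v|\le l}\frac{|V^\rho_u-V^\rho_v|}{|u-v|^H}\le C(l/\rho)^{1-H},\qquad l\le\rho/2.\tag{3.4}$$

Let $\widetilde B^\rho_h=U^\rho_h$ for $|h|\le\rho$, and $\widetilde B^\rho_h=V^\rho_h$ for $|h|>\rho$. Define the seminorm
$$L(\rho)=\sup_{h\ne0}\frac{|B_h-\widetilde B^\rho_h|}{\omega_\rho(h)|h|^H}.$$
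Its law does not depend on $\rho$. By (3.3) and (3.4), the same supremum restricted to $e^i\le|h|/\rho\le e^{i+1}$ has mean at most $Ce^{-\eta|i|}$. Apply (G1) to these blocks, with Markov's inequality for large $|i|$ and (G5) for the others. This gives
$$\mathbb P[L(\rho)\le x]>0\qquad\text{for all }x>0.\tag{3.5}$$

**Lemma 3.** *Let $b\ge c$ and $0<r_i<R_i$ for $1\le i\le k$. Suppose that the annuli $\mathbb A_i=D_{t_i}(R_i)\setminus D_{t_i}(r_i)$ are disjoint up to null sets. Then*
$$\mathbb P\Big[\bigcap_iA_{t_i}(r_i,R_i;b)\Big]\le C^k\prod_i\mathbb P[A(r_i,R_i;b)].$$

*Proof.* Let $T_i$ be the convex event that $L(r_i)$ and $L(R_i)$, both centred at $t_i$, are at most $1$. By (3.5) and (G1), $\mathbb P[T_i]\ge q$ for a constant $q>0$.

Put $f_i=\omega_{r_i}+\omega_{R_i}$. On $T_i$, for $r_i\le|h|\le R_i$, the increments of $B$ and of $B^{\mathbb A_i}$ between $t_i$ and $t_i+h$ differ by at most $f_i(h)|h|^H$.

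Let $Q_i$ be the event $A_{t_i}(r_i,R_i;b+f_i)$ for the process $B^{\mathbb A_i}$. The $Q_i$ are convex and independent. By (G1),
$$q^k\,\mathbb P\Big[\bigcap_iA_{t_i}(r_i,R_i;b)\Big]\le\prod_i\mathbb P[Q_i],\qquad q\,\mathbb P[Q_i]\le\mathbb P[A(r_i,R_i;b+2f_i)].$$
Since $\|f_i\|_*\le C$, Lemma 1 concludes the proof. ∎

### 3.3. Mixing of the conditioned noise

Let $\rho_+\ge e^n\rho_->0$. An *inner condition* is a number $r\in(0,\rho_-]$. An *outer condition* is a pair $(R,K)$, where $R\ge\rho_+$ and $K\in\mathcal F(D(\rho_+)^c)$ is a convex event of positive probability. We write $E=A(r,R)\cap K$.

**Proposition 1.** *There is $\theta\in(0,1)$ such that the following holds for large $n$, uniformly in the conditions. Let $Y$ and $Z$ take values in $[0,1]$ and be measurable for $\mathcal F(D(\rho_-))$ and $\mathcal F(D(\rho_+)^c)$ respectively.*

**a.** *$|\operatorname{Cov}(Y,Z\mid E)|\le Cn^{-\theta}$.*

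**b.** *Changing the outer condition changes $\mathbb E[Y\mid E]$ by at most $Cn^{-\theta}$. Changing the inner condition changes $\mathbb E[Z\mid E]$ by at most $Cn^{-\theta}$.*

**c.** *For two inner conditions $r$ and $r'$, changing the outer condition multiplies the ratio $\mathbb P[A(r,R)\cap K]\,/\,\mathbb P[A(r',R)\cap K]$ by $1+O(n^{-\theta})$.*

*Proof.* Put $\rho_j=e^j\rho_-$ for $j\in\mathbb Z$, and let $\mathcal J=\mathbb Z\cap[n/4,3n/4]$.

**Step 1 (Cuts).** For $j\in\mathcal J$ and $\rho=\rho_j$, let $\Gamma_j$ be the event that
$$|\widetilde B^\rho_h|\le\big(c-\tfrac c4\omega_\rho(h)\big)|h|^H\quad\text{for all }h\in\Sigma[r,R],\tag{3.6}$$
$$|B_h-\widetilde B^\rho_h|\le\tfrac c4\,\omega_\rho(h)|h|^H\quad\text{for all }h\ne0.\tag{3.7}$$
Then $\Gamma_j\subset A(r,R)$.

Each of these inequalities involves only $U^\rho$ or only $V^\rho$. Hence
$$\Gamma_j\cap E=\Gamma_j^{\rm in}\cap\Gamma_j^{\rm out},\tag{3.8}$$
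where $\Gamma_j^{\rm in}\in\mathcal F(D(\rho_j))$ depends only on the inner condition, and $\Gamma_j^{\rm out}\in\mathcal F(D(\rho_j)^c)$ only on the outer condition.

Moreover, $\Gamma_j$ contains $A(r,R;c-\frac c2\omega_\rho)\cap\{L(\rho)\le c/4\}$. By Lemma 1, (3.5) and (G1),
$$\mathbb P[\Gamma_j\mid E]\ge1/C.\tag{3.9}$$

**Step 2 (Lipschitz approximation).** Let $\ell=\frac18\log n$ and $\delta=e^{-\ell}$. Consider the window $e^{-\ell}\le|h|/\rho_j\le e^\ell$, which lies between the scales $\rho_-$ and $\rho_+$. Let $N_j$ be the supremum, over $h$ in this window, of the ratios of the left sides to the right sides in (3.6) and (3.7). This seminorm does not depend on the conditions.

Put $f_j=\min\{1,(1+\delta-N_j)^+/\delta\}$, so that $f_j\ge\mathbf 1_{\Gamma_j}$. If $f_j\neq\mathbf 1_{\Gamma_j}$, one of the following three events occurs.

- *$1<N_j\le1+\delta$.* We have $N_j\le1/2$ as soon as $L(\rho_j)\le c/8$ and $|B_h|\le\frac c4|h|^H$ on the window. So $\mathbb P[N_j\le1/2]\ge e^{-C\ell}$ by (G1). By (3.1), this first event has probability at most $C\ell\delta$ given $E$.
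- *(3.7) fails outside the window.* By the block estimate for $L(\rho_j)$ and (G1), this has conditional probability at most $Ce^{-\eta\ell}$.
- *$|B_h|>(c-\frac c2\omega_{\rho_j}(h))|h|^H$ for some $h\in\Sigma[r,R]$ outside the window.* By Lemma 1, this also has conditional probability at most $Ce^{-\eta\ell}$.

With $\theta=\eta/8$, we obtain
$$\mathbb E\big[|f_j-\mathbf 1_{\Gamma_j}|\ \big|\ E\big]\le Cn^{-\theta}.\tag{3.10}$$

**Step 3 (Most cuts are almost independent of a given variable).** By (3.2), each kernel $w$ appearing in $N_j$ satisfies
$$\|w\mathbf 1_{D(\rho_{i+1})\setminus D(\rho_i)}\|_2\le Ce^{\ell}e^{-2\eta|i-j|},\qquad i\in\mathbb Z.$$
By Young's convolution inequality, (G3) applies to $(N_j)_{j\in\mathcal J}$ with $\Lambda=Ce^{2\ell}$.

Let $X$ be any variable with values in $[0,1]$. Put $a_j=\operatorname{Cov}(X,f_j\mid E)$ and $|a|^2=\sum_ja_j^2$. Then
$$|a|^2=\operatorname{Cov}\Big(X,\sum_ja_jf_j\ \Big|\ E\Big)\le C|a|\,\delta^{-1}e^\ell=C|a|\,n^{1/4}.$$
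So the average of $|a_j|$ over $\mathcal J$ is at most $Cn^{-1/4}$. Together with (3.9) and (3.10), this gives
$$\frac1{\#\mathcal J}\sum_{j\in\mathcal J}\big|\mathbb E[X\mid\Gamma_j\cap E]-\mathbb E[X\mid E]\big|\le Cn^{-\theta}.$$
Given any three pairs $(X,E)$, a single index $j$ therefore makes the three differences $O(n^{-\theta})$.

By (3.8), $Y$ and $Z$ are independent given $\Gamma_j\cap E$. Their conditional laws depend only on the inner and on the outer condition respectively. Taking $X=Y$, $Z$ and $YZ$ proves **a**. Taking the same $X$ with two events $E$ proves **b**.

**Step 4 (Proof of c).** Let $j=\lfloor n/2\rfloor$ and $\rho'=e^{n/4}\rho_-$. Define $f_j'$ like $f_j$, but with the noise in $D(\rho')$ set to zero. Then
$$|f_j-f_j'|\le Ce^{3\ell}\rho_j^{-H}\sup|U^{\rho'}|.$$
By (3.3) and (G1), the right side has conditional mean $O(n^{-\theta})$.

Apply **b** to $Z=f_j'$, with $\rho'$ in place of $\rho_+$. In view of (3.9) and (3.10), changing the inner condition multiplies $\mathbb P[\Gamma_j\mid E]$ by $1+O(n^{-\theta})$. By (3.8),
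$$\mathbb P[E]=\mathbb P[\Gamma_j^{\rm in}]\,\mathbb P[\Gamma_j^{\rm out}]\,\big/\,\mathbb P[\Gamma_j\mid E].$$
The ratio in **c** is thus $1+O(n^{-\theta})$ times the ratio of the two values of $\mathbb P[\Gamma_j^{\rm in}]$. The latter does not depend on the outer condition. ∎

### 3.4. End of the proof of Theorem 1

**Step 1 (The exponent).** By (G1) and Lemma 3,
$$p(\varepsilon)p(\varepsilon')\le p(\varepsilon\varepsilon')\le Cp(\varepsilon)p(\varepsilon').$$
Fekete's lemma gives $\lambda\in[0,\infty)$ such that
$$C^{-1}\varepsilon^\lambda\le p(\varepsilon)\le\varepsilon^\lambda,\qquad0<\varepsilon<1.\tag{3.11}$$
The law of the iterated logarithm gives $p(0+)=0$, so $\lambda>0$.

By (G2), $\lambda(c)$ is convex. Also $\lambda(c)\le-\log p(1/e)$, which tends to $0$ as $c\to\infty$. A positive convex function on $(0,\infty)$ with limit $0$ at infinity is continuous and strictly decreasing.

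**Step 2 (The constant).** The function $q(T)=\log p(e^{-T})+\lambda T$ is bounded. Apply Proposition 1.c to the inner conditions $e^{-n-T}$ and $e^{-n}$, and to the outer conditions $(e^{T'},\Omega)$ and $(1,\Omega)$. For all $T,T'\ge0$, we get
$$|q(n+T+T')-q(n+T')-q(n+T)+q(n)|\le Cn^{-\theta}.$$
Average over $T'=0,T,\dots,(m-1)T$ and let $m\to\infty$. This gives $|q(n+T)-q(n)|\le Cn^{-\theta}$. Hence $q$ converges, which proves Item 1.

**Step 3 (Several points).** For $r\in[\varepsilon,1)$, split the sequence $t_1,\dots,t_k$ before each index $i$ with $d_i>r$. Call the pieces *$r$-clusters*. There are $\#\{i:d_i>r\}$ of them, and their diameters add up to $\sum_id_i\mathbf 1_{d_i\le r}$.

As $r$ varies, any two clusters are nested or disjoint, so there are fewer than $2k$ distinct clusters. Each of them is an $r$-cluster for $r$ in an interval $[a,a')$. To a cluster with first point $t_i$ and diameter $\Delta$, attach the annulus
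$$D_{t_i}(a'/2)\setminus D_{t_i}(\Delta+a),$$
provided $\Delta+a<a'/2$. Its radii lie in $[\varepsilon,d_i]$.

These annuli are disjoint up to null sets. For disjoint clusters, this holds because $a'$ is at most the distance from the cluster to the other points. For nested clusters, the value $a'$ of the smaller is at most the value $a$ of the larger. The annulus of the smaller then lies inside the hole of the larger.

The logarithm of the ratio of the radii, taken to be $0$ if there is no annulus, is at least
$$\int_a^{a'}\mathbf 1_{\Delta\le r}\,\frac{dr}r-\log4\ \ge\ \int_a^{a'}\Big(1-\frac\Delta r\Big)\frac{dr}r-\log4 .$$
Summing over the clusters gives at least
$$\sum_i\int_\varepsilon^1\mathbf 1_{d_i>r}\frac{dr}r-\sum_i\int_{d_i}^\infty\frac{d_i}{r^2}\,dr-2k\log4\ \ge\ \sum_i\log\frac{d_i}\varepsilon-Ck.$$
Lemma 3 and (3.11) now yield (2.1). ∎

## 4. Proof of Theorem 2

From now on, $\lambda<1$.

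### 4.1. A law of large numbers for local functionals

Let $I$ be an interval with $|I|\le1$. Integrating (2.1) with Dirichlet's formula gives
$$\mathbb E\mu_\varepsilon(I)^k\le\frac{C^k\,k!\,|I|^{1+(k-1)\alpha}}{\Gamma(1+(k-1)\alpha)}\le C^k(k!)^\lambda|I|^{1+(k-1)\alpha}.\tag{4.1}$$

We also need to know that the conditioning has a bounded density on the path near the centre.

**Lemma 4.** *Let $\varepsilon<R$, $b\ge c$ and $\Delta=\|(b-c)\mathbf 1_{[\varepsilon,R]}\|_*$. If $Y\ge0$ is a function of $(B_u)_{|u|\le\varepsilon}$, then*
$$\mathbb E[Y\mathbf 1_{A(\varepsilon,R;b)}]\le Ce^{C\Delta}(\varepsilon/R)^\lambda\,\mathbb EY.$$

*Proof.* By scaling, take $\varepsilon=1$. Let $\mathcal F_1=\sigma(B_u:|u|\le1)$ and $\widehat B_h=\mathbb E[B_h\mid\mathcal F_1]$. The Gaussian process $\widehat B$ has a continuous version, and $B'=B-\widehat B$ is independent of $\mathcal F_1$.

Let $f\in C^2(\mathbb R)$ be supported in $[-2,2]$, with $f(0)=0$. By the spectral representation of $B$, we can write $f(u)=\mathbb E[B_u\zeta]$ with
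$$\mathbb E\zeta^2=C\int|\xi|^{2H+1}|\hat f(\xi)|^2d\xi\le C\|f\|_{C^2}^2.$$

Let $h,h'$ lie in the same block $\pm[e^i,e^{i+1}]$, with $i\ge1$. The function $u\mapsto\mathbb E[(B_h-B_{h'})B_u]$ vanishes at $0$, and its $C^2([-2,2])$-norm is at most $C|h-h'|e^{i(2H-2)}$. Multiply it by a cutoff equal to $1$ on $[-1,1]$, and let $\zeta$ be the corresponding variable. Then $\zeta$ and $B_h-B_{h'}$ have the same projection on the span of $(B_u)_{|u|\le1}$. Hence
$$\|\widehat B_h-\widehat B_{h'}\|_2\le C|h-h'|e^{i(2H-2)}.$$
The oscillation of $\widehat B$ on the block therefore has mean at most $Ce^{i(2H-1)}$.

Since $H-\eta>\max(0,2H-1)$, the variable $\sup_{|h|\ge1}|\widehat B_h|/|h|^{H-\eta}$ is finite. Let $x$ be a median of it. Let $A'$ be the event $A(1,R;b)$ for $B'$. By (G4) and independence,
$$\mathbb P[A(1,R;b)\mid\mathcal F_1]\le\mathbb P[A']\le2\,\mathbb P[A(1,R;b+x\omega_1)].$$
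Lemma 1 and (3.11) conclude the proof. ∎

If $Y$ is a functional of $W$, let $Y^{t,\varepsilon}$ be the same functional of $W^{t,\varepsilon}$. Put $\mu^Y_\varepsilon(I)=\int_IY^{t,\varepsilon}\mu_\varepsilon(dt)$.

**Proposition 2.** *There is a measure $\mu$ as in the first assertion of Theorem 2. For every integrable function $Y$ of $(B_u)_{|u|\le1}$, there is a constant $m(Y)$ such that $\mu_\varepsilon^Y(I)\to m(Y)\mu(I)$ in $L^1$ for every compact interval $I$.*

*Proof.* **Step 1 (Two-point function).** We first treat variables $Y,Y'$ with values in $[0,1]$ that are $\mathcal F(D(M))$-measurable for some $M\ge1$. By Proposition 1.b, the limit
$$m(Y)=\lim_{R\to\infty}\mathbb E[Y\mid A(1,R)]$$
exists. Fix $s\ne t$, and put $d=|t-s|$ and $E=A_s(\varepsilon,1)\cap A_t(\varepsilon',1)$. We claim that, as $\varepsilon,\varepsilon'\to0$,
$$(\varepsilon\varepsilon')^{-\lambda}\,\mathbb P[E]\ \text{ converges},\qquad\mathbb E[Y^{s,\varepsilon}\,Y'^{\,t,\varepsilon'}\mid E]\to m(Y)m(Y').\tag{4.2}$$

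Let $\rho<(d\wedge1)/8$. Let $K$ be the event $A_t(\varepsilon',1)$ for the process $B-B^{D_s(\rho)}$, and put $\widehat E=A_s(\varepsilon,1)\cap K$.

By (3.3), the increment of $B^{D_s(\rho)}$ between $t$ and $t+h$ vanishes unless $d/2\le|h|\le2d$. Let $T$ be the convex event that all these increments are bounded by $\rho^{H/2}$. Its probability tends to $1$ as $\rho\to0$.

Put $f=\rho^{H/2}(d/2)^{-H}\mathbf 1_{[d/2,2d]}$. On $T$, both $E$ and $\widehat E$ lie between the two events $A_s(\varepsilon,1)\cap A_t(\varepsilon',1;c\pm f)$. Lemma 1 and (G1) thus give
$$\mathbb P[E\,\triangle\,\widehat E]=o(1)\,\mathbb P[E]\quad\text{as }\rho\to0,\text{ uniformly in }\varepsilon,\varepsilon'.\tag{4.3}$$

For fixed $\rho$, apply Proposition 1 at the centre $s$, with $\rho_+=\rho$ and the outer conditions $(1,K)$ and $(1,\Omega)$. By **c**, the quantity $\log(\mathbb P[\widehat E]/p(\varepsilon))$ is Cauchy as $\varepsilon\to0$, uniformly in $\varepsilon'$. By **a** and **b**,
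$$\mathbb E[Y^{s,\varepsilon}Z\mid\widehat E]-m(Y)\,\mathbb E[Z\mid\widehat E]\to0$$
for $Z=1$ and for $Z=Y'^{\,t,\varepsilon'}$. By (4.3), both statements also hold with $E$ in place of $\widehat E$. Exchanging the roles of $s$ and $t$, and using $p(\varepsilon)\sim\kappa\varepsilon^\lambda$, we obtain (4.2).

**Step 2 (Construction of $\mu$).** If $\varepsilon<\varepsilon'$, then (G1) and (2.1) give
$$\mathbb P[E]\,p(\varepsilon/\varepsilon')\le C\varepsilon^{2\lambda}(d\wedge1)^{-\lambda}.$$
So in all cases $(\varepsilon\varepsilon')^{-\lambda}\mathbb P[E]\le C(d\wedge1)^{-\lambda}$, which is integrable over $I^2$. Expanding the square and using (4.2) with dominated convergence, we get
$$\mathbb E\big(\mu^Y_\varepsilon(I)-m(Y)\mu_{\varepsilon'}(I)\big)^2\to0.$$

With $Y=1$, this shows that $\mu_\varepsilon(I)$ converges in $L^2$. By (4.1) it converges in every $L^k$, and (4.1) passes to the limit. By Kolmogorov's criterion, the limits are the increments of a continuous nondecreasing process. This process defines $\mu$.

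Along a subsequence, $\mu_\varepsilon\to\mu$ vaguely almost surely. The closed sets $\{t:A_t(\varepsilon,1)\text{ occurs}\}$ decrease to $S$, so $\mu$ is carried by $S$. We have also proved the announced convergence for the variables $Y$ of Step 1.

**Step 3 (General $Y$).** Let $Y=\Phi(B)$, where $\Phi:C([-1,1])\to[0,1]$ is Lipschitz, and put $Y_M=\Phi(U^M)$. By (3.4) and (G1),
$$\sup_\varepsilon\mathbb E|\mu^Y_\varepsilon(I)-\mu^{Y_M}_\varepsilon(I)|\to0\qquad\text{as }M\to\infty.$$
Since $\mathbb E\mu([0,1])>0$, the constants $m(Y_M)$ converge, and the result follows for $Y$.

Such variables span a dense subspace of the integrable functions of $(B_u)_{|u|\le1}$. For any two of these functions, Lemma 4 gives
$$\mathbb E|\mu^Y_\varepsilon(I)-\mu^{Y'}_\varepsilon(I)|\le C|I|\,\mathbb E|Y-Y'|.$$
The same approximation argument finishes the proof. ∎

### 4.2. Heavy intervals near a slow point

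Let $\nu_\varepsilon(ds)=\varepsilon^{-\lambda}\mathbf 1_{A_s(\varepsilon,1/2)}\,ds$ and $n=\log(1/\varepsilon)$.

**Proposition 3.** *There are $c_1,\theta'>0$ such that, for small $\varepsilon$,*
$$\mathbb P\big[\nu_\varepsilon([0,2r])<c_1\varphi(r)\text{ for all }r\in[\varepsilon^{2/3},\varepsilon^{1/3}]\ \big|\ A(\varepsilon,1)\big]\le n^{-\theta'}.$$

*Proof.* Put $E=A(\varepsilon,1)$, $\delta=1/n$, $M=\exp(n^{1/3})$ and $k=\lceil\beta\log n\rceil$. The number $\beta>0$ is chosen at the end, and the constants $C$ do not depend on it. For $1\le j\le J=\lfloor\sqrt n/3\rfloor$, let
$$r_j=\varepsilon^{2/3}e^{j\sqrt n},\qquad\mathbb A_j=D(M^2r_j)\setminus D(r_j/M).$$
In Steps 1 and 2 we fix $j$ and write $r=r_j$. Set
$$Z_j=\varepsilon^{-\lambda}\big|\{s\in[r,2r]:A_s(\varepsilon,2Mr;c-2\delta)\text{ occurs}\}\big|.$$
Note that $\|\delta\mathbf 1_{[\varepsilon,1]}\|_*\le C$. By Lemma 1, lowering the boundary by $2\delta$ costs only a constant factor.

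**Step 1 (One scale).** Fix a constant $q>2$ with $2(2/(q-2))^H\le1/4$. Consider the convex event
$$T=\Big\{\sup_{|u|\le(q+2)r}|B_u|\le\tfrac c4(r/k)^H\Big\}\cap A\big((q-2)r,\,3Mr;\,c-2\delta-\gamma_{2r}\big).$$
Lemma 1, (G1) and (G5) give $\mathbb P[T\mid E]\ge e^{-Ck}$.

On $T$, every $s\in[r,2r]$ satisfies $A_s(r/k,2Mr;c-2\delta)$. For $|h|\le qr$ this follows from the bound on $B$, and for larger $|h|$ from Lemma 2. By (G1), Lemma 1 and (3.11), there is a constant $c_2>0$ such that
$$\mathbb E[Z_j\mid E\cap T]\ge\varepsilon^{-\lambda}\,r\,\mathbb P[A(\varepsilon,r/k;c-2\delta)]\ge2z_j,\qquad z_j:=c_2r_j^\alpha k^\lambda .$$
Hence $\mathbb E[Z_j\mathbf 1_{Z_j\ge z_j}\mid E]\ge z_je^{-Ck}$.

On the other hand, (2.1) for three points $0<s<s'$ gives $\mathbb E[Z_j^2\mid E]\le Cr^{2\alpha}$. By the Cauchy–Schwarz inequality,
$$\mathbb P[Z_j\ge z_j\mid E]\ge e^{-Ck}.\tag{4.4}$$

**Step 2 (Localization).** Define $Z_j'$ like $Z_j$, with $B^{\mathbb A_j}$ in place of $B$ and $c-\delta$ in place of $c-2\delta$. Let $\Omega_j$ be the event that both of the following hold:

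- the increment of $B-B^{\mathbb A_j}=U^{r/M}+V^{M^2r}$ between $s$ and $s+h$ is bounded by $\delta|h|^H$, for all $s\in[r,2r]$ and $|h|\le2Mr$;
- the event $A(Mr,1;c-\gamma_{2r})$ occurs.

The increments of $U^{r/M}$ in the first item vanish unless $|h|\ge r/2$. So (3.3), (3.4), (G1) and Lemma 1 give $\mathbb P[\Omega_j^c\mid E]\le CnM^{-2\eta}$. This is smaller than any power of $1/n$.

On $E\cap\Omega_j$ we have
$$Z_j\le Z_j'\le\nu_\varepsilon([r,2r]).\tag{4.5}$$
For the second inequality, a point $s$ counted by $Z_j'$ satisfies $A_s(\varepsilon,2Mr)$. Since $|B_s|\le c(2r)^H$ on $E$, Lemma 2 shows that it also satisfies $A_s(2Mr,1/2)$.

**Step 3 (Many scales).** The event $G_j=\{Z_j'\ge z_j\}$ belongs to $\mathcal F(\mathbb A_j)$. By (4.4) and (4.5), $\mathbb P[G_j\mid E]\ge n^{-C\beta}$ for large $n$.

Distinct annuli are separated by a ratio of scales at least $e^{\sqrt n/2}$. Proposition 1.a thus gives $|\operatorname{Cov}(\mathbf 1_{G_i},\mathbf 1_{G_j}\mid E)|\le Cn^{-\theta/2}$ for $i\ne j$. By Chebyshev's inequality,
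$$\mathbb P\Big[\bigcap_jG_j^c\ \Big|\ E\Big]\le n^{2C\beta}\big(J^{-1}+Cn^{-\theta/2}\big)\le n^{-\theta/4},$$
provided $\beta$ is small and $n$ is large.

Finally, $\log(1/r_j)\le n$ gives $z_j\ge c_2\beta^\lambda\varphi(r_j)$. The proposition follows from (4.5) and a union bound over the events $\Omega_j^c$. ∎

### 4.3. End of the proof of Theorem 2

We use the density theorem of Rogers and Taylor [18] in the following form. Let $\nu$ be a Radon measure and $F$ a Borel set. If $\limsup_{r\to0}\nu([t-r,t+r])/g(r)\le a$ for all $t\in F$, where $a>0$, then $\nu(F)\le a\,\mathcal H^g(F)$.

**Step 1 (Lower bound).** Let $J$ run over the dyadic intervals of length $2^{-n}$ in $[0,1]$, and let $J^*$ be the concentric interval three times as long. Take $k=\lceil\log n\rceil$. By (4.1), for $a>0$ and large $n$,
$$\mathbb E\sum_J\mu(J)\mathbf 1_{\mu(J^*)>a\varphi(2^{-n})}\le\frac{2^n\,\mathbb E\mu(J^*)^{k+1}}{(a\varphi(2^{-n}))^k}\le(C/a)^k.$$
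For $a$ large, this is summable in $n$. So almost surely,
$$\limsup_{r\to0}\mu([t-r,t+r])/\varphi(r)\le C\quad\text{for $\mu$-almost every }t\in[0,1].$$
The density theorem gives
$$\mu([0,1])\le C\,\mathcal H^\varphi(S\cap[0,1]).\tag{4.6}$$

**Step 2 (Upper bound).** We show that
$$\mathbb E\,\mathcal H^\varphi(S\cap[0,1])<\infty.\tag{4.7}$$
By scaling and stationarity, it is enough to prove this for $S(2)$.

Let $n=\log(1/\varepsilon)$, $M=n^{\theta'/2}$ and $\varepsilon_0=\varepsilon/M$. Cover $[0,1]$ by grid intervals $[t-\varepsilon_0,t]$ with $t\in\varepsilon_0\mathbb Z$. Call $t$ *good* if $\nu_\varepsilon([t,t+2r])\ge c_1\varphi(r)$ for some $r=r(t)\in[\varepsilon^{2/3},\varepsilon^{1/3}]$, and *bad* otherwise.

From the intervals $[t-2r(t),t+2r(t)]$ with $t$ good, extract a subfamily with the same union that covers no point more than twice. The sum of $\varphi$ over their lengths is at most $C\nu_\varepsilon([-1,2])$, which has bounded mean.

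If $[t-\varepsilon_0,t]$ contains a point $s\in S(2)$, then $|B_t-B_s|\le c\varepsilon_0^H$. By Lemma 2, the event $A_t(2\varepsilon_0,1;c+\gamma_{\varepsilon_0})$ occurs. By Lemma 1, this event occurs without $A_t(\varepsilon,1)$ with probability at most $CM^{-H}\varepsilon_0^\lambda$. With Proposition 3, we get
$$\mathbb P\big[t\text{ is bad and }[t-\varepsilon_0,t]\cap S(2)\ne\emptyset\big]\le C\varepsilon_0^\lambda\big(M^{-H}+M^\lambda n^{-\theta'}\big)\le C\varepsilon_0^\lambda n^{-H\theta'/2}.$$
The expected sum of $\varphi(\varepsilon_0)$ over these bad intervals is at most $Cn^{-H\theta'/2}(\log n)^\lambda$, which tends to $0$.

The two families together cover $S(2)\cap[0,1]$. Fatou's lemma gives (4.7).

**Step 3 (Proof of A and B).** For a closed set $F$, let $\Psi(F)$ be either $\mathcal H^\varphi(F\cap[-1,0])$ or $\mathbf 1_{F\cap[-1,0]\ne\emptyset}$. By (4.7), $\Psi(S)$ is integrable in both cases. Put $X_t=\Psi((S-t)/\varepsilon)$. We claim that, for some finite constant $\kappa_\Psi$,
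$$\varepsilon^{-\lambda}\int_IX_t\,dt\longrightarrow\kappa_\Psi\,\mu(I)\quad\text{in }L^1.\tag{4.8}$$

Fix a large $M$, and put
$$X_t'=\Psi\big((S(2M\varepsilon)-t)/\varepsilon\big)\,\mathbf 1_{A_t(M\varepsilon,1)}.$$
Then $\varepsilon^{-\lambda}\int_IX'_t\,dt=(3M)^\lambda\mu^Y_{3M\varepsilon}(I)$, where $Y=\Psi(3M\,S(2/3))\mathbf 1_{A(1/3,1)}$ is an integrable function of $(B_u)_{|u|\le1}$. By Proposition 2, this converges in $L^1$ to a constant multiple of $\mu(I)$. So (4.8) follows once we show that
$$\lim_{M\to\infty}\ \limsup_{\varepsilon\to0}\ \varepsilon^{-\lambda}\,\mathbb E|X_0-X_0'|=0.\tag{4.9}$$

Let
$$A^+=A(2\varepsilon,1-\varepsilon;c+\gamma_\varepsilon),\qquad A^-=A(M\varepsilon,1+\varepsilon;c-\gamma_\varepsilon).$$
By Lemma 2, $X_0$ and $X_0'$ vanish outside $A^+$ and agree on $A^-$. Both are at most $\Psi(S(\varepsilon)/\varepsilon)$. This variable is a function of $(B_u)_{|u|\le2\varepsilon}$ and has the law of $\Psi(S)$. By Lemma 4, for every $a>0$,
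$$\mathbb E|X_0-X_0'|\le a\,\mathbb P[A^+\setminus A^-]+C\varepsilon^\lambda\,\mathbb E\big[\Psi(S)\mathbf 1_{\Psi(S)>a}\big].\tag{4.10}$$

Fix $\delta\in(0,c/4)$. For small $\varepsilon$, the event $A^-$ holds as soon as both of the following do:

- the event $A(M\varepsilon,1-\varepsilon;\,c-\gamma_\varepsilon-\delta\mathbf 1_{[1/2,1]})$ occurs;
- the oscillation of $B$ is at most $\delta/2$ on each of the two intervals $\pm[1-\varepsilon,1+\varepsilon]$.

Given $A^+$, the first fails with probability at most $C(M^{-H}+\delta)$, by Lemma 1. The second fails with probability $o(1)$, by (G1). Since $\mathbb P[A^+]\le C\varepsilon^\lambda$ and $\delta$ is arbitrary,
$$\limsup_{\varepsilon\to0}\varepsilon^{-\lambda}\,\mathbb P[A^+\setminus A^-]\le CM^{-H}.$$
Letting $M\to\infty$ and then $a\to\infty$ in (4.10) proves (4.9), and hence (4.8).

Take the first choice of $\Psi$. Since $\varphi$ is regularly varying of index $\alpha$, a dilation by $x$ multiplies $\mathcal H^\varphi$ by $x^\alpha$. The left side of (4.8) is therefore
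$$\varepsilon^{-1}\int_I\mathcal H^\varphi(S\cap[t-\varepsilon,t])\,dt.$$
This tends to $\mathcal H^\varphi(S\cap I)$, because $\mathcal H^\varphi(S\cap\cdot)$ is a non-atomic Radon measure. So $\mathcal H^\varphi(S\cap\cdot)$ and $\kappa_\Psi\mu$ agree almost surely on rational intervals, and hence on all Borel sets. By (4.6), $\kappa_\Psi>0$. This proves **A**.

Take the second choice of $\Psi$. By (4.1),
$$\mathbb EX_0\ge\big(\mathbb E\mu([-\varepsilon,0])\big)^2\big/\,\mathbb E\mu([-\varepsilon,0])^2\ge\varepsilon^\lambda/C,$$
so $\kappa_\Psi>0$. We have $\operatorname{dist}(u,S)\le\varepsilon$ exactly when $S$ meets $[t-2\varepsilon,t]$, with $t=u+\varepsilon$. Shifting $I$ by $\varepsilon$ changes the left side of (4.8) by $O(\varepsilon)$ in $L^1$. Hence **B** holds with $\kappa_2=2^\lambda\kappa_\Psi$.

**Step 4 (Proof of C).** Let $\xi=\mu([0,1])$ and $m_k=\mathbb E\xi^k/(k!)^\lambda$. Split $[0,1]$ into $n$ equal intervals $I_j$. The convex event
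$$T=\Big\{\sup_{|u|\le2}|B_u|\le\tfrac c2n^{-H}\Big\}$$
has probability at least $e^{-Cn}$. On $T$, the events $A_t(\varepsilon,1)$ and $A_t(\varepsilon,1/n)$ coincide for $t\in[0,1]$.

Write $\prod_j\mu_\varepsilon(I_j)^k$ as a multiple integral and restrict it to $T$. Apply (G1) to the integrand, rescale each factor, and let $\varepsilon\to0$. This gives
$$\mathbb E\xi^{nk}\ge\frac{(nk)!}{(k!)^n}\,\mathbb E\prod_j\mu(I_j)^k\ge\frac{(nk)!}{(k!)^n}\,e^{-Cn}\big(n^{-\alpha k}\,\mathbb E\xi^k\big)^n.$$
By Stirling's formula, $m_{nk}\ge\big(m_k/(C\sqrt k)\big)^n$. Since $L^q$-norms increase with $q$, it follows that
$$\liminf_{l\to\infty}m_l^{1/l}\ge\big(m_k/(C\sqrt k)\big)^{1/k}\quad\text{for every }k.$$
Together with (4.1), this shows that $m_k^{1/k}$ converges to some $\varrho\in(0,\infty)$. Equivalently, $\|\xi\|_q\sim\varrho(q/e)^\lambda$ as $q\to\infty$.

We finish with the Gärtner–Ellis argument. Put $Y_x=\log(\xi/x^\lambda)$. For $u>0$,
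$$\lim_{x\to\infty}\frac1x\log\mathbb Ee^{xuY_x}=\Lambda(u):=u\log\varrho+\lambda u(\log u-1).$$
The derivative $\Lambda'$ vanishes at $u_0=\varrho^{-1/\lambda}$. Markov's inequality at $u_0$ gives $\mathbb P[Y_x>0]\le e^{-(\lambda u_0+o(1))x}$.

Let $u>u_0$. Under the law tilted by $e^{xuY_x}$, the variable $Y_x$ converges in probability to $\Lambda'(u)>0$, because $\Lambda$ is differentiable at $u$. Hence
$$\mathbb P[Y_x>0]\ge e^{(\Lambda(u)-u\Lambda'(u)+o(1))x}=e^{-(\lambda u+o(1))x}.$$
Letting $u\downarrow u_0$ proves **C**, with $\kappa_3=\lambda\varrho^{-1/\lambda}$. ∎

## 5. Proof of Corollary 1

We may assume that $|I|<1/4$.

**Step 1 (The set $S_*$).** Each $S(1/m)$ has locally finite $\mathcal H^\varphi$-measure, so $S_*$ is $\sigma$-finite. By scaling and Theorem 2.A,
$$\mathbb P[\mathcal H^\varphi(S(1/m)\cap I)>0]=\mathbb P\big[\mu([0,m|I|])>0\big].$$
Horizontal translations of $W$ are ergodic and $\mathbb E\mu([0,1])>0$, so the right side tends to $1$ as $m\to\infty$. This proves Item 1.

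**Step 2 (Small gauges).** Suppose that $g(r_n)\le r_n^\beta$ for some $\beta>\alpha$ and some sequence $r_n\to0$. By Theorem 1, there is $c'>c$ with $\alpha':=1-\lambda(c')<\beta$. The set $S^*$ is contained in the union of the sets $S(1/m)$ of level $c'$.

By Lemmas 1 and 2, each of these sets meets on average $O(r_n^{-\alpha'})$ grid intervals of length $r_n$ in any bounded region. By Fatou's lemma, it is $\mathcal H^g$-null.

**Step 3 (Large gauges).** Suppose now that $g(r)\ge r^{\alpha+o(1)}$. Write $p_b(r)=\mathbb P[A(r,1;b)]$. Since $\lambda(c+1/j)<\lambda(c)$, we can choose $1=r_1>r_2>\dots\to0$ such that
$$g(r)\,p_{c+1/j}(r)\ge r\log^2(1/r)\qquad\text{for }r\le r_j,\ j\ge2.$$
Let $b=c+1/j$ on $(r_{j+1},r_j]$. Then
$$g(r)\,p_b(r)\ge r\log^2(1/r)\qquad\text{for all }r\le r_2.\tag{5.1}$$

For $s,t\in I$ and $d=|t-s|$, we have
$$\mathbb P[A_s(\varepsilon,1;b)\cap A_t(\varepsilon,1;b)]\le C\,p_b(\varepsilon)^2/p_b(d\vee\varepsilon).\tag{5.2}$$
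For $d\le2\varepsilon$, this follows from (G1). For $d>2\varepsilon$, apply Lemma 3 to the annuli of radii $(\varepsilon,d/2)$ at $s$ and at $t$, and to the annulus of radii $(2d,1)$ at $s$. Then recombine the factors with (G1).

The measure $\pi_\varepsilon(dt)=p_b(\varepsilon)^{-1}\mathbf 1_{A_t(\varepsilon,1;b)}\,dt$ on $I$ has mean mass $|I|$. By (5.1) and (5.2),
$$\limsup_{\varepsilon\to0}\ \mathbb E\iint\frac{\pi_\varepsilon(ds)\,\pi_\varepsilon(dt)}{g(|t-s|\vee\varepsilon)}<\infty.$$
This also bounds the second moment of the mass. By the Paley–Zygmund and Markov inequalities, with positive probability there is a sequence $\varepsilon\to0$ along which the mass is at least $|I|/2$ and the double integral is bounded.

A weak limit $\pi$ along this sequence is nonzero and satisfies $\iint\pi(ds)\pi(dt)/g(|t-s|)<\infty$. In particular, it has no atoms. It is carried by $\{t\in I:A_t(0,1;b)\text{ occurs}\}$, which is contained in $S^*\cap I$.

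The noise in $\{y>y_0\}$ contributes a smooth function to $B$, so removing it does not change $S^*$. By Kolmogorov's zero–one law, $S^*\cap I$ therefore carries such a measure $\pi$ almost surely.

Finiteness of the double integral implies that $\pi([t-r,t+r])/g(r)\to0$ for $\pi$-almost every $t$. By the density theorem, $\pi$ vanishes on every set of finite $\mathcal H^g$-measure. Hence $S^*\cap I$ is not $\sigma$-finite for $\mathcal H^g$. ∎
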